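\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pa}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cT}{\mathcal{T}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}

\title{The Muskat equation near the turnover points:\\ sharp analyticity, existence and uniqueness}
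\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Muskat problem for two fluids of equal viscosity and different densities when the interface has vertical tangents (turnover points). J.~Shi proved that, under three generic conditions, a $C^{100}$ solution is analytic in a region that closes quadratically at a turnover point. We show that every $C^{2,\gamma}$ solution is analytic in a region $|y|<c\,\sigma(x,t)^2$, where $\sigma$ is the Rayleigh--Taylor coefficient, with no condition on the turnover points. The finer behavior depends on the sign of the material derivative $\nu$ of $\sigma$. If $\nu<0$, the solution is analytic at the turnover point itself. If $\nu>0$, every $c<\pi/\nu$ is admissible near the point, and we construct smooth non-analytic solutions which show that neither the exponent nor the constant can be improved. Finally, $C^6$ solutions on an open time interval are unique as long as $\nu\neq0$ at the turnover points.
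\end{abstract}

\tableofcontents

\section{Introduction}

The Muskat problem \cite{Muskat} describes two immiscible fluids moving through a porous medium under gravity. When the viscosities are equal, the density $\rho$, velocity $\mathbf u$ and pressure $\Pi$ satisfy, in suitable units,
\[
\pa_t\rho+\mathbf u\cdot\nabla\rho=0,\qquad \mathbf u=-\nabla\Pi-(0,\rho),\qquad \nabla\cdot\mathbf u=0 .
\]
The density equals $\rho_1$ above a curve $f(\al,t)=(f_1,f_2)$ and $\rho_2\neq\rho_1$ below it. Put $\varrho=(\rho_2-\rho_1)/2$ and write $f'=\pa_\al f$. In the periodic case, after rescaling time and choosing the parametrization as in \cite{CCFGL}, the curve obeys
\begin{equation}\label{muskat}
\pa_tf(\al,t)=\varrho\int_{-\pi}^{\pi}K\big(f(\al,t)-f(\beta,t)\big)\big(f'(\al,t)-f'(\beta,t)\big)\,d\beta,
\qquad K(p)=\frac{\sin p_1}{\cosh p_2-\cos p_1}.
\end{equation}
By an \emph{interface} we mean a map $f:\R\to\R^2$ such that $f(\al)-(\al,0)$ is $2\pi$-periodic and the arc-chord constant
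\[
\sup_{0<|\al-\beta|\le\pi}\frac{(\al-\beta)^2}{\cosh(f_2(\al)-f_2(\beta))-\cos(f_1(\al)-f_1(\beta))}
\]
is finite. A \emph{solution of class $C^{k,\gamma}$} is a family of interfaces that is continuous in $t$ for the $C^{k,\gamma}$ norm and satisfies \eqref{muskat} pointwise. Here and below $0<\gamma<1$. The classes $C^k$ and $C^\infty$ are defined in the same way.

To leading order \eqref{muskat} reads $\pa_tf+bf'+2\pi\sigma(-\pa_\al^2)^{1/2}f=0$, where
\[
\sigma=\varrho\,\frac{f_1'}{|f'|^2},\qquad b(\al,t)=-\varrho\;p.v.\!\int_{-\pi}^{\pi}K\big(f(\al,t)-f(\beta,t)\big)\,d\beta .
\]
The equation is therefore parabolic where the Rayleigh--Taylor coefficient $\sigma$ is positive and backward parabolic where it is negative. The zeros of $\sigma$ are the \emph{turnover points}. If $\sigma$ takes both signs, the problem is unstable in both directions of time. Shi \cite{Shi2} asks which data in this regime give a solution on an open time interval, and in which class that solution is unique. It is proved in \cite{Shi1} that $H^6$ solutions are analytic away from the turnover points. Near these points the known result is the following.

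\begin{theorem}[Shi \cite{Shi2}]\label{thm:shi}
Let $f\in C^1([-t_0,t_0];C^{100})$ be a solution of \eqref{muskat}. Assume that it has exactly two turnover points $Z_1(t),Z_2(t)$, that $f_1''(Z_1(t),t)\ne0$, and that
\[
\kappa(t):=\frac{dZ_1}{dt}(t)-b(Z_1(t),t)\neq0 .
\]
Then for $|t|<t_0$ there are $\ep_1(t),\ep_2(t)>0$ such that $f(\cdot,t)$ extends analytically to the set $\{x+iy:\ |x-Z_1(t)|\le\ep_1(t),\ |y|\le\ep_2(t)(x-Z_1(t))^2\}$.
\end{theorem}

This leaves open whether analyticity can really fail at a turnover point, and whether the quadratic rate is the true one. Both answers depend on
\[
\nu=\pa_t\sigma+b\,\pa_\al\sigma .
\]
Through \eqref{muskat}, $\nu(\cdot,t)$ is determined by the interface at time $t$, so it also makes sense for initial data; see \eqref{nuformula} for an explicit formula. Our main theorem is the following.

\begin{theorem}\label{thm:main}
Let $f$ be a solution of class $C^{2,\gamma}$ on an open interval $I$.
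\begin{enumerate}
\item[(a)] For every compact $J\subset I$ there is $c>0$ such that $f(\cdot,t)$ extends holomorphically to $\{x+iy:\ |y|<c\,\sigma(x,t)^2\}$ for all $t\in J$.
\end{enumerate}
Moreover, let $\sigma(x_0,t_0)=0$ and $\nu_0=\nu(x_0,t_0)$.
\begin{enumerate}
\item[(b)] If $\nu_0<0$, there is $r>0$ such that $f(\cdot,t)$ extends holomorphically to the full disc $|x+iy-x_0|<r$ for $|t-t_0|<r$.
\item[(c)] If $\nu_0\ge0$, then for every $c>0$ with $c\nu_0<\pi$ there is $r>0$ such that $f(\cdot,t)$ extends holomorphically to $\{|x-x_0|<r,\ |y|<c\,\sigma(x,t)^2\}$ for $|t-t_0|<r$.
\end{enumerate}
If $f$ is of class $C^{k,\gamma}$, the derivatives of order $1,\dots,k-1$ of these extensions are bounded.
\end{theorem}

Part (a) contains Theorem \ref{thm:shi} and the theorem of \cite{Shi1}. In the setting of Theorem \ref{thm:shi}, differentiating $\sigma(Z_1(t),t)=0$ gives $\nu=-\kappa\,\pa_\al\sigma\neq0$ at $Z_1(t)$. So for one of the two signs of $\kappa$, part (b) shows that there is no degeneration at all.

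For the other sign there is a converse. At a turnover point $x_0$ with $\nu>0$, set
\[
c_*(x_0)=\frac{\pi\,(\pa_\al\sigma(x_0))^2}{\nu(x_0)},\qquad
\Omega(x_0,c,r)=\{x+iy:\ |x-x_0|<r,\ |y|<c(x-x_0)^2\}.
\]
Part (c) gives analyticity in $\Omega(x_0,c,r)$ for each $c<c_*(x_0)$ and some $r>0$.

\begin{theorem}\label{thm:exist}
Let $f_0$ be a $C^\infty$ interface which is real analytic except at finitely many turnover points $x_1,\dots,x_N$ per period, with $\nu(x_j)>0$. Suppose that for some $r>0$ and $c_j>c_*(x_j)$ it extends holomorphically to each $\Omega(x_j,c_j,r)$, with every derivative bounded. Then there are $T,c>0$ and a solution of class $C^\infty$ on $[-T,T]$ with $f(\cdot,0)=f_0$, such that $f(\cdot,t)$ is holomorphic in the strip $|y|<ct^2$ for $t\ne0$.
\end{theorem}

\begin{corollary}\label{cor:sharp}
For every $\ep>0$ there is a solution of class $C^\infty$ which satisfies all hypotheses of Theorem \ref{thm:shi}, has $\nu(x_1,0)>0$ at $x_1=Z_1(0)$, and is such that $f(\cdot,0)$ does not extend holomorphically to $\Omega(x_1,(1+\ep)c_*(x_1),r)$ for any $r>0$.
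\end{corollary}

Thus the exponent $2$ in Theorem \ref{thm:shi} and the constant $\pi$ in Theorem \ref{thm:main}(c) are optimal. Although solutions need not be analytic, they are unique.

\begin{theorem}\label{thm:unique}
Let $f,g$ be solutions of class $C^6$ on an open interval $I\ni t_0$ with $f(\cdot,t_0)=g(\cdot,t_0)$. If $\nu\ne0$ at every turnover point of this interface, then $f=g$ for $t$ near $t_0$. Consequently, if $\nu\neq0$ at every turnover point of $f(\cdot,t)$ for all $t\in I$, then $f=g$ on $I$.
\end{theorem}

\begin{rem}
These results answer the two questions of \cite{Shi2} for generic smooth data, up to a borderline case. Let $f_0$ be a $C^\infty$ interface with $\pa_\al\sigma\ne0$ and $\nu\neq0$ at its turnover points. Say that $f_0$ has property $(A_\lambda)$ if it is real analytic except at the turnover points $x_j$ with $\nu>0$, and for some $r>0$ it extends holomorphically to each $\Omega(x_j,\lambda c_*(x_j),r)$, with every derivative bounded. For a $C^\infty$ solution to exist on an open interval around $t=0$, it is necessary that $(A_\lambda)$ hold for all $\lambda<1$, and sufficient that it hold for some $\lambda>1$. The solution is then unique for small $|t|$.
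\end{rem}

\begin{rem}
We do not decide the borderline case $\lambda=1$. Nor do we prove uniqueness when $\nu$ vanishes at a turnover point, or for solutions known on only one side of $t_0$. The solutions in Corollary \ref{cor:sharp} fail to be analytic at a single time.
\end{rem}

\subsection{Background}

Local well-posedness for $\sigma>0$ and ill-posedness for $\sigma<0$ were shown by C\'ordoba and Gancedo \cite{CG}. Stable solutions become analytic instantly \cite{CCFGL,Matioc}, and \cite{CHN} contains a recent account of the literature. Castro, C\'ordoba, Fefferman, Gancedo and L\'opez-Fern\'andez \cite{CCFGL} solved \eqref{muskat} for analytic data without a sign condition, and found stable solutions that turn over. Their turning curves have $\nu<0$ at the vertical tangent, so case (b) of Theorem \ref{thm:main} does occur. An overturned interface can also become stable again \cite{CGZ1,CGZ2}.

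Castro, C\'ordoba, Fefferman and Gancedo \cite{CCFG} built an overturned solution that loses $C^4$ regularity at its final time. They solved the equation backward from a datum holomorphic in a pinched domain. That construction, which works in one direction of time, is the closest predecessor of Theorem \ref{thm:exist}. Theorem \ref{thm:unique} concerns sharp interfaces only, since overturned data also admit infinitely many weak solutions with a mixing zone \cite{CFM}. We know of no earlier improvement of Theorem \ref{thm:shi}.

Several ideas used below come from elsewhere. Following complex singularities along characteristics is a familiar tool for Rayleigh--Taylor and Hele-Shaw flows \cite{BCS,Tanveer}, and Schwarz functions have been used to find exact Muskat solutions \cite{ASN}. For vortex sheets, the fact that mere existence forces analyticity is due to Lebeau \cite{Lebeau} and Wu \cite{Wu}. For \emph{local} first-order equations with analytic nonlinearity, complex characteristics give uniqueness (M\'etivier \cite{Metivier}), analyticity at elliptic points (Hanges and Tr\`eves \cite{HT}), and analyticity under a sign condition on a Lie bracket (Berhanu \cite{Berhanu}). Our condition $\nu<0$ is the analogue of that bracket condition. Those theorems do not apply here, because \eqref{muskat} is nonlocal and the coefficients of the local equation we derive from it are holomorphic on one side only. Finally, we measure smoothness through the $\db$-derivative of an extension, as in Dyn'kin \cite{Dynkin}.

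\subsection{The outline of the proofs}

The kernel $K$ is a sum of two Cauchy kernels. Once a solution is given, \eqref{muskat} can therefore be written as
\[
\pa_tf+U(f,t)f'=V(f,t),\qquad U(f,t)=b+2\pi i\sigma,
\]
where $U$ and $V$ are holomorphic in a domain of $\C^2$ that has the interface on its boundary. We regard $U,V$ as known and solve the ordinary differential equations $\dot\zeta=U(p,t)$, $\dot p=V(p,t)$, starting from the points $(\al,f(\al,\tau))$. As long as these characteristics stay in the domain, they sweep out the graph of a holomorphic extension of $f$. This takes the place of the energy estimates on complex contours in \cite{Shi1,Shi2}.

The height $y=\Im\zeta$ of a characteristic satisfies $\dot y\approx2\pi\sigma$, while $\dot\sigma\approx\nu$. If $\nu>0$, the characteristics through turnover points bound the region swept out, and they lie at height $y\approx\pi\sigma^2/\nu$. If $\nu<0$, the characteristics coming from the past and from the future both reach a fixed height. They give two extensions, and a unique continuation argument shows that these fit together.

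For existence and uniqueness we transport an almost holomorphic extension of the datum along the same flow. Stokes' theorem expresses the Fourier coefficients of $f(\cdot,t)$ as integrals over the part of the transported surface that is not holomorphic. It remains to keep that part away from the real axis.

\subsection{Organization of the paper}

Section \ref{sec:char} sets up the characteristic system. Theorem \ref{thm:main} is proved in Sections \ref{sec:cusp} and \ref{sec:neg}. Section \ref{sec:exist} proves Theorem \ref{thm:exist} and Corollary \ref{cor:sharp}, and Section \ref{sec:unique} proves Theorem \ref{thm:unique}. The Appendix contains the proofs of three auxiliary lemmas.

\section{Notation}

$e_1=(1,0)$ and $\T=\R/2\pi\Z$.

$\zeta=x+iy$ and $\omega=u+iv$: complex values of the parameter $\al$. The Wirtinger derivatives are $\pa$ and $\db$, and $D$ is the real differential.

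$p=(p_1,p_2)\in\C^2$, \ $z_\pm(p)=p_1\pm ip_2$, \ $q=(\zeta,p)\in\C^3$.

$\cD_t$: the set of $p\in\C^2$ such that, for both signs, $z_\pm(p)$ lies in the open region above the curve $z_\pm(f(\R,t))$.

$E=E(q,t)=p-f(x,t)-iyf'(x,t)$.

$\cW_t=\{q:\ 0\le y\le c_0,\ |E(q,t)|\le c_0y\}$: the \emph{wedge} at time $t$, with $c_0$ from Lemma \ref{lem:UV}.

$\hat f(n,t)=\int_{-\pi}^{\pi}(f(\al,t)-\al e_1)e^{in\al}\,d\al$. Since $f$ is real, it suffices to estimate these for $n\ge0$.

$c,C$: positive constants which may change from line to line.

\section{The characteristic system}\label{sec:char}

In this section $f$ is a solution of class $C^{k,\gamma}$, $k\ge2$, on a compact interval $J$. Unless stated otherwise, constants depend only on $\varrho,k,\gamma$ and on bounds for the $C^{k,\gamma}$ norm and the arc-chord constant.

\subsection{A local form of the equation}

Since $\cosh p_2-\cos p_1=2\sin\frac{z_+(p)}2\sin\frac{z_-(p)}2$, we have
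\begin{equation}\label{split}
K(p)=\tfrac12\cot\tfrac{z_+(p)}2+\tfrac12\cot\tfrac{z_-(p)}2 .
\end{equation}
Hence the functions
\begin{equation}\label{UV}
U(p,t)=-\varrho\int_{-\pi}^{\pi}K(p-f(\beta,t))\,d\beta,\qquad
V(p,t)=-\varrho\int_{-\pi}^{\pi}K(p-f(\beta,t))f'(\beta,t)\,d\beta
\end{equation}
are holomorphic in $p\in\cD_t$. We write $W=(U,V)$. The next lemma is proved in the Appendix. It holds for any continuous family of $C^{k,\gamma}$ interfaces.

\begin{lemma}\label{lem:UV}
\begin{enumerate}
\item[(i)] $W(\cdot,t)$ has an extension to $\C^2$ which is $2\pi$-periodic in $p_1$ and has real $C^{k-1,\gamma}$ norm at most $C$. Its $p$-derivatives of order at most $k-1$ are continuous in $(p,t)$.
\item[(ii)] $U(f,t)=b+2\pi i\sigma$, and the right side of \eqref{muskat} equals $V(f,t)-U(f,t)f'$.
\item[(iii)] There is $c_0>0$ such that, if $q\in\cW_t$ and $y>0$, then $p\in\cD_t$ and
\begin{equation}\label{dist}
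\dist\big(z_\pm(p-f(\beta,t)),2\pi\Z\big)\ge c\,(y+|x-\beta|)\qquad\text{for }|x-\beta|\le\pi .
\end{equation}
\end{enumerate}
\end{lemma}

We fix such an extension. By (ii),
\begin{equation}\label{local}
\pa_tf+U(f,t)f'=V(f,t).
\end{equation}
By (i), $b$ and $\pa_tf$ are bounded in $C^{k-1,\gamma}$, and $f'$ and $\sigma$ are $C^1$ functions of $(\al,t)$. The integrals defining $b$ and $\pa_tf$ depend continuously, in the sup norm, on the interface in $C^{2,\gamma}$. By interpolation the same is true in the $C^1$ norm. Thus $\nu$ is a continuous function, and it depends continuously on the interface in $C^{2,\gamma}$.

\subsection{The flow}

A \emph{characteristic} is a solution $q(t)=(\zeta(t),p(t))$ of
\[
\dot\zeta=U(p,t),\qquad\dot p=V(p,t).
\]
Let $\Phi_{t,\tau}$ be the flow from time $\tau$ to time $t$. It is $C^1$ in all variables and $C^{k-1}$ in $q$, and it commutes with the translation by $2\pi(1,e_1)$. We only use it for $|t-\tau|\le T$ with $T$ small. Then
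\begin{equation}\label{DPhi}
\|D\Phi_{t,\tau}-\mathrm{Id}\|\le C|t-\tau| .
\end{equation}
By continuity $DW$ is complex linear on $\overline{\cD_t}$. The variational equation therefore shows that
\begin{equation}\label{clinear}
D\Phi_{t,\tau}\text{ is complex linear along every characteristic that stays in the wedge.}
\end{equation}

\begin{lemma}\label{lem:height}
Along any characteristic,
\begin{gather}
|\dot E|+|\dot x-b(x,t)|+|\dot y-2\pi\sigma(x,t)|\le C(|y|+|E|),\label{basic}\\
\Big|\frac d{dt}\sigma(x(t),t)-\nu(x(t),t)\Big|\le C(|y|+|E|).\label{sigmadot}
\end{gather}
If $S(t)=y(\tau)+2\pi\int_\tau^t\sigma(x(s),s)\,ds$, then
\begin{equation}\label{gronwall}
|y(t)-S(t)|+|E(t)|\le C|E(\tau)|+C\Big|\int_\tau^t|S(s)|\,ds\Big| .
\end{equation}
\end{lemma}

\begin{proof}
Evaluate $f$ and its derivatives at $(x,t)$. By \eqref{local},
\[
\dot E=[V(p,t)-V(f,t)]-[U(p,t)-U(f,t)]f'-iy(\pa_tf'+\dot xf'').
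\]
Also $\dot\zeta-(b+2\pi i\sigma)=U(p,t)-U(f,t)$ and $|p-f|\le C(|y|+|E|)$. This gives \eqref{basic}, and \eqref{sigmadot} follows by the chain rule. The left side $L$ of \eqref{gronwall} satisfies $|\dot L|\le C(L+|S|)$ almost everywhere, so Gronwall's inequality applies.
\end{proof}

The equation satisfied by a holomorphic extension $F(\zeta,t)$ of $f$ will be
\begin{equation}\label{PDE}
\pa_tF+U(F,t)\,\pa_\zeta F=V(F,t).
\end{equation}

\begin{lemma}\label{lem:inv}
\begin{enumerate}
\item[(i)] Let $F$ be a $C^1$ solution of \eqref{PDE} on an open subset of $\C\times J$, holomorphic in $\zeta$. A characteristic that meets the graph $p=F(\zeta,t)$ stays on it as long as $(\zeta,t)$ stays in that set.
\item[(ii)] Suppose that $f$ has a continuous extension $F$, holomorphic in $\zeta$, to a neighborhood in $\C\times J$ of a real point. Then, on the part $y>0$ of a smaller neighborhood, $F$ is a $C^1$ solution of \eqref{PDE} and its graph lies in the wedge.
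\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $\dot\zeta=U(F(\zeta,t),t)$, then $(\zeta,F(\zeta,t))$ is a characteristic. Now use uniqueness for ordinary differential equations.

(ii) On the graph $E=O(y^2)$, so the graph lies in the wedge for small $y\ge0$. The function
\[
F(\zeta,t)-F(\zeta,\tau)-\int_\tau^t\big(V(F,s)-U(F,s)\pa_\zeta F\big)\,ds
\]
is then holomorphic in an upper half-disc and continuous up to the real axis. It vanishes there by \eqref{local}, so it vanishes identically.
\end{proof}

\subsection{Characteristics that start on the interface}

For $|t-\tau|\le T$ put $q(\al,\tau,t)=(\zeta,p)=\Phi_{t,\tau}(\al,f(\al,\tau))$ and $U_0=(b+2\pi i\sigma)(\al,\tau)$. Since $\pa_\tau\Phi_{t,\tau}=-D\Phi_{t,\tau}[W(\cdot,\tau)]$, equation \eqref{local} gives
\begin{equation}\label{tangent}
\pa_\al q=D\Phi_{t,\tau}\big[(1,f')\big],\qquad \pa_\tau q=D\Phi_{t,\tau}\big[-U_0\,(1,f')\big].
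\end{equation}
In particular $\pa_\al\zeta=1+O(|t-\tau|)$ and $\pa_\tau\zeta=-U_0+O(|t-\tau|)$. So the equation $\Re\zeta(\al,\tau,t)=x$ has a unique solution $\al=a(x,\tau,t)$. It is $C^1$, and
\begin{equation}\label{atau}
\pa_\tau a=b(a,\tau)+O(|t-\tau|).
\end{equation}
Define $C^1$ functions $Y$ and $P$ by
\[
q\big(a(x,\tau,t),\tau,t\big)=\big(x+iY(x,\tau,t),\,P(x,\tau,t)\big).
\]
We call the piece of this characteristic between the times $\tau$ and $t$ the \emph{arc} $(x,\tau,t)$. On it $|y|+|E|\le C|t-\tau|$. By the values of $\sigma$ on the arc we mean $\sigma(\Re\zeta(s),s)$.

\begin{lemma}\label{lem:ext}
Let $O\subset\R\times J$ be open and let $\tau_*:O\to J$ be continuous, with $t-T\le\tau_*(x,t)<t$. Suppose that $\sigma>0$ on the closed arc $(x,\tau,t)$ whenever $(x,t)\in O$ and $\tau_*<\tau\le t$. Then for these arcs
\begin{equation}\label{Ytau}
\pa_\tau Y=-2\pi\big(1+O(|t-\tau|)\big)\,\sigma(a,\tau).
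\end{equation}
Put $h(x,t)=Y(x,\tau_*,t)$. The formula $F(x+iY,t)=P$ defines a continuous extension of $f$ to $\{(x,t)\in O,\ 0\le y\le h\}$, whose graph lies in the wedge. For $0<y<h$ the function $F$ is $C^1$, is holomorphic in $\zeta$, and solves \eqref{PDE}. Moreover,
\begin{equation}\label{higher}
\pa_\zeta^jF=\big((\pa_\al\zeta)^{-1}\pa_\al\big)^jp,\qquad 1\le j\le k-1 .
\end{equation}
The same conclusions hold if $t<\tau_*\le t+T$ and $\sigma<0$ on the arcs with $t\le\tau<\tau_*$.
\end{lemma}

\begin{proof}
On each arc we have $y(\tau)=E(\tau)=0$, and $S$ is increasing. So \eqref{gronwall} gives $|y-S|+|E|\le CTS$, and the arc lies in the wedge if $T$ is small. By \eqref{clinear} and \eqref{tangent}, $\pa_\tau q=-U_0\,\pa_\al q$. As $1$-forms in $(\al,\tau,t)$, we thus have
\begin{equation}\label{forms}
d\zeta-U(p,t)\,dt=\pa_\al\zeta\,(d\al-U_0\,d\tau),\qquad dp-V(p,t)\,dt=\pa_\al p\,(d\al-U_0\,d\tau).
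\end{equation}
Hold $x$ and $t$ fixed in the first identity, divide by $\pa_\al\zeta$, and take imaginary parts. The result is $\Re(1/\pa_\al\zeta)\,\pa_\tau Y=-2\pi\sigma(a,\tau)$, which proves \eqref{Ytau}.

Thus $Y$ is strictly monotone in $\tau$, and $(x,\tau,t)\mapsto(x,Y,t)$ is a homeomorphism of $\{\tau_*\le\tau\le t\}$ onto $\{0\le y\le h\}$. It is a $C^1$ diffeomorphism for $\tau_*<\tau<t$. So $F$ is well defined, and \eqref{forms} becomes
\[
dF-V\,dt=\frac{\pa_\al p}{\pa_\al\zeta}\,(d\zeta-U\,dt).
\]
There is no $d\bar\zeta$ term, so $F$ is holomorphic in $\zeta$, and the $dt$ terms give \eqref{PDE}. Differentiating $F(\zeta(\al,\tau,t),t)=p(\al,\tau,t)$ in $\al$ gives \eqref{higher}.

The last assertion follows from the symmetry $(t,\varrho)\mapsto(-t,-\varrho)$. It changes the signs of $\sigma,b,U,V$ and preserves $\nu$, the wedge and \eqref{PDE}.
\end{proof}

The right side of \eqref{higher} is a bounded continuous function of $(\al,\tau,t)$, and it equals $\pa_\al^jf$ when $\tau=t$. The arcs in the lemma have $p\in\overline{\cD_s}$ at each time $s$, so they do not depend on how $W$ was extended. We may therefore construct $F$ using only $k=2$, and still apply \eqref{higher} for every $k$ such that $f$ is of class $C^{k,\gamma}$. Since $f$ is real, Schwarz reflection continues $F$ to $|y|<h$.

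\subsection{A formula for the Fourier coefficients}

Let $0\in J$ and $0<\eta<1$. Let $h_0$ be a periodic Lipschitz function with $0\le h_0\le\eta/4$, and let $F_0:\C\to\C^2$ be a $C^1$ map with $F_0(\omega)-\omega e_1$ periodic. Put
\begin{equation}\label{surface}
\Sigma=\{u+iv:\ |u|\le\pi,\ h_0(u)\le v\le\eta\},\qquad q(\omega,t)=(\zeta,p)=\Phi_{t,0}(\omega,F_0(\omega)).
\end{equation}
Let $\cC_t$ be the curve $u\mapsto q(u+ih_0(u),t)$. By \eqref{DPhi}, its projection to the $\zeta$-plane is a Lipschitz graph over $\R$ for $|t|\le T$. Here $T$ depends also on the Lipschitz constants of $h_0$ and $F_0$.

We say that $\cC_t$ is \emph{attached to $f$} if $f(\cdot,t)$ has a continuous extension $F$ to the closed region between $\R$ and this graph, $F$ is holomorphic in the interior, and $p=F(\zeta)$ on $\cC_t$. Fix a smooth function $\chi(v)$ with values in $[0,1]$, such that $\chi=1$ for $v\le\eta/2$ and $\chi(\eta)=0$.

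\begin{lemma}\label{lem:fourier}
Suppose that the characteristics $q(\omega,\cdot)$, $\omega\in\Sigma$, stay in the wedge between the times $0$ and $t$, and that $\cC_t$ is attached to $f$. Then
\[
\hat f(n,t)=\iint_\Sigma e^{in\zeta(\omega,t)}\,\cJ(\omega,t)\,du\,dv .
\]
Here $\cJ$ is a polynomial in $q$ and in the matrix $M=D\Phi_{t,0}(\omega,F_0(\omega))$. Its coefficients are determined by $F_0$ and $\chi$, and are bounded by $C(|\db F_0(\omega)|+|\chi'(v)|)$ with $C$ depending only on $\|DF_0\|_{L^\infty(\Sigma)}$.
\end{lemma}

\begin{proof}
By Cauchy's theorem and periodicity, $\hat f(n,t)$ is the integral of $(p-\zeta e_1)e^{in\zeta}d\zeta$ over one period of $\cC_t$. Put $Q=\chi\,(p-\zeta e_1)$. By Stokes' theorem this integral equals $\iint_\Sigma e^{in\zeta}dQ\wedge d\zeta$. So the formula holds with
\[
\cJ=2i\,(\db Q\,\pa\zeta-\pa Q\,\db\zeta),
\]
the derivatives being taken in $\omega$. By \eqref{clinear}, $\pa q=M(1,\pa F_0)$ and $\db q=M(0,\db F_0)$. Hence each term of $\cJ$ contains a factor $\db F_0$ or $\chi'$.
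\end{proof}

\section{Analyticity in the degenerate region}\label{sec:cusp}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
We work on a compact subinterval of $I$ whose interior contains $J$. Let $L$ bound $|\frac d{ds}\sigma(x(s),s)|$ along all characteristics. For $t$ near $J$ put $\tau_*=t-\ep\sigma(x,t)$, where $\ep\le1/(2L)$ is small. If $\tau$ is between $\tau_*$ and $t$, then on the arc $(x,\tau,t)$ the function $\sigma$ differs from $\sigma(x,t)$ by at most $|\sigma(x,t)|/2$. So Lemma \ref{lem:ext} applies on each of the disjoint sets $\{\sigma>0\}$ and $\{\sigma<0\}$. Integrating \eqref{Ytau} gives $h\ge\ep\sigma^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
Choose $\nu_1>\nu_0$ with $c\nu_1<\pi$, and put $\tau_*=t-\sigma(x,t)/\nu_1$. Then $\tau_*\to t_0$ as $(x,t)\to(x_0,t_0)$. By \eqref{sigmadot}, for $(x,t)$ close to $(x_0,t_0)$ and $\tau$ between $\tau_*$ and $t$, we have $\frac d{ds}\sigma\le\nu_1$ on the arc $(x,\tau,t)$. If $\sigma(x,t)>0$, it follows that
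\[
\sigma(x(s),s)\ge\sigma(x,t)-\nu_1(t-s)=\nu_1(s-\tau_*)\qquad(\tau\le s\le t).
\]
If $\sigma(x,t)<0$, it follows that $\sigma(x(s),s)\le-\nu_1(\tau_*-s)$ for $t\le s\le\tau$. In both cases Lemma \ref{lem:ext} applies, and \eqref{Ytau} gives
\[
h\ge(1-o(1))\,\pi\nu_1(t-\tau_*)^2=(1-o(1))\,\frac{\pi}{\nu_1}\,\sigma(x,t)^2\qquad\text{as }(x,t)\to(x_0,t_0).
\]
Hence $h\ge c\sigma^2$ near $(x_0,t_0)$.
\end{proof}

In both proofs the bounds on derivatives follow from \eqref{higher}.

\section{\texorpdfstring{Analyticity when $\nu<0$}{Analyticity when nu<0}}\label{sec:neg}

We now prove Theorem \ref{thm:main}(b). Translate so that $(x_0,t_0)=(0,0)$, and let $b_0=b(0,0)$. The change of variable $\zeta\mapsto\zeta-b_0t$ replaces $U$ and $b$ by $U-b_0$ and $b-b_0$. It preserves $\nu$, equation \eqref{local}, and Lemmas \ref{lem:height} and \ref{lem:ext}. We may therefore assume
\[
U(f(0,0),0)=0,\qquad\pa_t\sigma(0,0)=\nu_0<0 .
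\]
Near the origin the zero set of $\sigma$ is then a $C^1$ graph $t=\theta(x)$, and $\sigma>0$ for $t<\theta(x)$.

\subsection{Two extensions of fixed height}

By \eqref{sigmadot} there is $\delta\in(0,T/2)$ such that $\frac d{ds}\sigma\le\nu_0/2$ on all arcs with $|x|,|\tau|,|t|\le\delta$. Let
\[
O^\pm=\{|x|<\delta,\ |t|<\delta/2,\ \pm\sigma(x,t)>0\},\qquad\tau_*=\mp\delta\ \text{ on }O^\pm .
\]
For $(x,t)\in O^\pm$ and $\tau$ between $t$ and $\tau_*$, we have $\pm\sigma(x(s),s)>|\nu_0||t-s|/2$ on the arc $(x,\tau,t)$. So Lemma \ref{lem:ext} applies, and \eqref{Ytau} gives $h\ge\eta:=c|\nu_0|\delta^2$. We obtain two solutions $F^\pm$ of \eqref{PDE}, defined for $(x,t)\in O^\pm$ and $0\le y<\eta$. Their first derivatives are bounded, by \eqref{higher} and \eqref{PDE}. Near the origin they are therefore Lipschitz up to the common boundary $t=\theta(x)$.

\subsection{Matching the extensions}

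Consider the Lipschitz traces $P^\pm(x,y)=F^\pm(x+iy,\theta(x))$. By \eqref{PDE} and the Cauchy--Riemann equations, both satisfy
\begin{equation}\label{trace}
\pa_xP+i\big(1-\theta'U(P,\theta)\big)\pa_yP=\theta'\,V(P,\theta)\qquad\text{a.e.}
\end{equation}
Indeed, the chain rule gives the corresponding identity on the surfaces $t=\theta(x)\mp\ep$. As $\ep\to0$, the traces on these surfaces converge uniformly and their derivatives converge weak-$*$.

Let $w=P^+-P^-$ and $m=\theta'U(P^+,\theta)$. Subtracting the two equations \eqref{trace}, and using that $U$, $V$ and $P^-$ are Lipschitz, we find
\[
|(2-m)\,\db w+m\,\pa w|\le C|w| .
\]
The scalar function $m$ is continuous and vanishes at the origin. Also $w(x,0)=0$, since both traces equal $f(x,\theta(x))$ there. Extend $w$ and $m$ by zero to $y<0$. Lemma \ref{lem:uc}, with $\mu=-m/(2-m)$, shows that $w=0$ near the origin.

Hence $F^+$ and $F^-$ form a single Lipschitz function $F$ on a neighborhood of the origin in $\{y\ge0\}$. It satisfies $\db F=0$ off the hypersurface $t=\theta(x)$, and therefore in the sense of distributions on $\{y>0\}$. By continuity in $t$, each $F(\cdot,t)$ is holomorphic in a fixed upper half-disc. Schwarz reflection gives a holomorphic extension to the full disc, jointly continuous in $(\zeta,t)$. On a smaller disc every derivative is bounded. This completes the proof of Theorem \ref{thm:main}. \qed

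\section{\texorpdfstring{Existence when $\nu>0$}{Existence when nu>0}}\label{sec:exist}

We call a solution \emph{analytic} if, on each compact time interval, it extends to some strip $|y|\le r$ as a continuous function that is holomorphic in $\zeta$. We use the Cauchy--Kowalewski theorem of \cite[Section 5]{CCFGL}: \emph{every real analytic interface is the value at $t=0$ of an analytic solution on some interval $[-T,T]$}. No sign condition on $\sigma$ is required.

The symmetry $(t,\varrho)\mapsto(-t,-\varrho)$ preserves $\nu$ and $c_*$. It is therefore enough to prove Theorem \ref{thm:exist} on $[0,T]$. The two halves join to a solution because $\pa_tf$ is given by \eqref{muskat}.

We will choose four small parameters in the order $\delta,\eta,T,\ep$. Write $\nu_j$ for the value of $\nu$ at $x_j$ for the interface $f_0$.

\subsection{Approximation of the data}

Decrease the $c_j$ slightly. There is a periodic Lipschitz function $h\ge0$, vanishing only at the $x_j$ and equal to $c_j(x-x_j)^2$ near them, such that Lemma \ref{lem:whitney} applies to $f_0$ on $\{|y|\le h\}$ with $m=\infty$. At the tips of the cusps the hypothesis holds because the $l$-th derivative of the extension differs from $f_0^{(l)}(x)$ by $O(|y|)$. We obtain a smooth extension $F_0$ such that $\db F_0$ vanishes to infinite order on $\{|y|\le h\}$.

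Let $\psi$ be an even cutoff, equal to $1$ on $[-2,2]$. Let $\cT$ be convolution with $\frac1{2\pi}\cot\frac\zeta2$ on $\C/2\pi\Z$, so that $\db\cT=\mathrm{Id}$. Put
\[
F_0^\ep=F_0-\cT\big[\psi(y/\ep)\,\db F_0\big].
\]
This function is real on $\R$, and for $|y|\le1$ and every $m$,
\begin{equation}\label{data}
\|F_0^\ep-F_0\|_{C^m}\le C_m\ep,\qquad|\db F_0^\ep|\le C_m|y|^m,\qquad\db F_0^\ep=0\ \text{ if }|y|\le\max(h,2\ep).
\end{equation}
In particular $F_0^\ep|_\R$ is a real analytic interface.

Let $f=f^\ep$ be an analytic solution with this datum on an interval $[0,T_\ep)$, maximal subject to
\[
\|f(\cdot,t)-f_0\|_{C^3}<\delta .
\]
The constants of Section \ref{sec:char} for $k=2$, including $c_0$, then depend only on $f_0$ and $\varrho$. Choose $\lambda\in(0,1)$ with $c_*(x_j)<\lambda^3c_j$ for all $j$. We use \eqref{surface} with $F_0^\ep$ in place of $F_0$ and with
\[
h_0=\max\{\ep,\ \min(\lambda h,\eta/4)\}.
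\]
By \eqref{data}, $F_0^\ep$ is holomorphic in a neighborhood of $\{|y|\le h_0\}$. In the next two lemmas $0\le t<\min(T,T_\ep)$.

\subsection{Control of the characteristics}

\begin{lemma}\label{lem:stay}
For $\omega\in\Sigma$ the characteristic $q(\omega,t)$ lies in the wedge and satisfies $y\ge c(v+t^2)$, with $c$ independent of $\eta,T,\ep$.
\end{lemma}

\begin{proof}
Let $S(t)=v+2\pi\int_0^t\sigma(x(s),s)\,ds$. We claim that
\begin{equation}\label{Ssize}
c(v+t^2)\le S(t)\le C(v+t^2).
\end{equation}
If $v\ge\eta/4$, this holds because $|S-v|\le CT$ and $T\ll\eta$.

If $v<\eta/4$, then $v\ge\max(\ep,\lambda h(u))$. Hence $|u-x_j|\le C\sqrt\eta$ for some $j$, modulo $2\pi$. The coefficient $\sigma_0$ of $f_0$ satisfies
\[
\pi\sigma_0(u)^2=\big(\nu_jc_*(x_j)+o(1)\big)(u-x_j)^2\qquad\text{as }u\to x_j .
\]
For small $\eta$ this is at most $\lambda_1^2\nu_jv$, with a fixed $\lambda_1<\lambda$. Also $|\sigma(u,0)-\sigma_0(u)|\le C\ep\le C\sqrt{\ep v}$. So $\pi\sigma(u,0)^2\le\lambda^2\nu_jv$ for small $\ep$, and therefore
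\[
2\pi|\sigma(u,0)|\,t\le\lambda(v+\pi\nu_jt^2).
\]
Along the characteristic, $|y|+|E|\le C(\eta+T)$. By \eqref{sigmadot} and the continuous dependence of $\nu$ on the interface, $|\frac d{dt}\sigma-\nu_j|\le\frac12(1-\lambda)\nu_j$ if $\delta,\eta,T$ are small. Integrating twice,
\[
|S(t)-v-\pi\nu_jt^2|\le\tfrac12(1+\lambda)(v+\pi\nu_jt^2),
\]
which proves \eqref{Ssize}.

By Taylor's formula $|E(0)|\le Cv^2$. Now \eqref{gronwall} and \eqref{Ssize} give $|y-S|+|E|\le C(\eta+T)S$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:attached}
The curve $\cC_t$ is attached to $f$.
\end{lemma}

\begin{proof}
Let $R_t$ be the closed region between the projection of $\cC_t$ and its complex conjugate. We prove the following statement.
\begin{quote}
$(H_t)$: $f(\cdot,t)$ has a holomorphic extension $F$ to a neighborhood of $R_t$, and $p=F(\zeta)$ on $\cC_t$.
\end{quote}
It holds for $t=0$. Fix $T_1<\min(T,T_\ep)$. Since $f$ is analytic, there is $r>0$ such that for $t\le T_1$ it is holomorphic in $|y|<3r$, and the conclusion of Lemma \ref{lem:inv}(ii) holds for $0<y<3r$. By Lemma \ref{lem:stay} we may also assume $y>3r$ on $\cC_t$. It suffices to show that $(H_{t_1})$ implies $(H_t)$ for $t_1\le t\le\min(T_1,t_1+c'r)$, with $c'>0$ independent of $t_1$.

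We first place the graph over $R_{t_1}$ well inside the wedge. Before choosing $\eta$, fix an $\R^2$-valued trigonometric polynomial $G$ with $|G-f_0'|\le c_0/10$ on $\R$. Differentiating $p=F(\zeta)$ along $\cC_{t_1}$ and using \eqref{DPhi}, we get $F'(\zeta)=f_0'(x)+O(\eta+T)$ on that curve. For small $\eta$ and $T$ it follows that
\[
|F'-G|\le c_0/5\ \text{ on }\pa R_{t_1},\qquad|G(\zeta)-G(x)|\le c_0/10\ \text{ and }\ |y|\le c_0/2\ \text{ in }R_{t_1}.
\]
The function $F'-G$ is periodic and holomorphic, so the first bound holds in all of $R_{t_1}$ by the maximum principle. Thus $|F'(\zeta)-F'(x)|\le c_0/2$, and $|E|\le c_0|y|/2$ on the graph over $R_{t_1}$.

Now apply the flow to the part of this graph over $R_{t_1}\cap\{y\ge r\}$. By \eqref{basic}, $y$ and $E$ change by at most $Cc'r$. For small $c'$ these characteristics therefore stay in the interior of the wedge. By \eqref{clinear}, the map $\zeta\mapsto\Phi_{t,t_1}(\zeta,F(\zeta))$ is holomorphic near $R_{t_1}\cap\{y\ge r\}$. By \eqref{DPhi}, its first component differs from the identity by a function with Lipschitz constant at most $1/2$.

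The image is thus the graph of a holomorphic function. This function is defined near the closed region between the projection of $\cC_t$ and the image $\ell$ of the line $y=r$. The curve $\ell$ lies in $0<y<2r$, and by Lemma \ref{lem:inv}(i) the new function agrees on $\ell$ with the extension of $f(\cdot,t)$ to $|y|<3r$. By the identity theorem the two functions continue each other. Reflection gives $(H_t)$.
\end{proof}

\subsection{Uniform bounds and the limit}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
By Lemmas \ref{lem:stay} and \ref{lem:attached}, Lemma \ref{lem:fourier} applies. On $\Sigma$ we have $v\ge\ep$, $|\cJ|\le C_mv^m$ by \eqref{data}, and $|e^{in\zeta}|\le e^{-cn(v+t^2)}$ for $n\ge0$. Therefore
\begin{equation}\label{decay}
|\hat f(n,t)|\le C_m(1+|n|)^{-m}\,e^{-c|n|(\ep+t^2)}\qquad\text{for all }m\ge0,\ n\in\Z .
\end{equation}
The constants $C_m$ depend on $\eta$, but not on $T$ or $\ep$. So $f^\ep$ is bounded in every $C^m$, uniformly in $\ep$. By Lemma \ref{lem:UV} the same is true of $\pa_tf^\ep$. In particular
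\[
\|f^\ep(\cdot,t)-f_0\|_{C^3}\le C(\ep+T)\le\delta/2
\]
for small $T$ and $\ep$.

Suppose that $T_\ep\le T$. Then $f^\ep(\cdot,t)$ converges to an interface as $t\uparrow T_\ep$, and \eqref{decay} shows that $f^\ep$ is analytic on $[0,T_\ep]$. The Cauchy--Kowalewski theorem continues it beyond $T_\ep$, which contradicts maximality. Hence $T_\ep>T$.

By the Arzel\`a--Ascoli theorem, $f^\ep$ converges in $C([0,T];C^m)$ for every $m$ along a sequence $\ep\to0$. The limit solves \eqref{muskat} with datum $f_0$. It satisfies \eqref{decay} with $\ep=0$, so it is holomorphic in $|y|<ct^2$.
\end{proof}

\subsection{Sharpness}

We first compute $\nu$; the same type of integral is used in \cite{CCFGL} to produce turning. At a turnover point $\al$, with $\Delta f=f(\al)-f(\beta)$,
\begin{equation}\label{nuformula}
\nu(\al)=\frac{\varrho^2}{f_2'(\al)}\int_{-\pi}^{\pi}\frac{\sin\Delta f_1\,\sinh\Delta f_2}{(\cosh\Delta f_2-\cos\Delta f_1)^2}\,f_1'(\beta)\,d\beta .
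\end{equation}
To see this, differentiate the first component of \eqref{local} in $\al$ and use $f_1'(\al)=0$. This gives $\pa_tf_1'+bf_1''=f_2'\,\pa_{p_2}V_1(f)$, so $\nu=\varrho\,\pa_{p_2}V_1(f)/f_2'$. Now evaluate $\pa_{p_2}V_1$ from \eqref{UV} at $p=f(\al)+iyf'(\al)$ and let $y\downarrow0$. The numerator of the integrand is $O(|\al-\beta|^3(y+|\al-\beta|))$. By \eqref{dist}, the modulus of the denominator is at least $c(y+|\al-\beta|)^4$. Dominated convergence gives \eqref{nuformula}.

\begin{proof}[Proof of Corollary \ref{cor:sharp}]
Let $f^{s}(\al)=(\al-s\sin\al,\ \sin\al)$. For $s=1$ this is an interface, since its first component is strictly increasing and its derivative does not vanish. At $\al=0$ the integrand in \eqref{nuformula} is positive for $0<|\beta|<\pi$, so $\nu(0)>0$.

Fix $s>1$ close to $1$. Then $f^s$ is an interface with exactly two turnover points $\pm x_1$, where $\cos x_1=1/s$. At both of them $\pa_\al\sigma\neq0$ and, by continuity, $\nu>0$. Let $\bar c>0$ be the value of $c_*(x_1)$ for $f^s$, and choose
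\[
\bar c<c'<c''<(1+\ep)\bar c .
\]
Define
\[
\phi(\zeta)=\sum_{l\ge1}e^{-l}\Big(\cot\frac{\zeta-\zeta_l}2+\cot\frac{\zeta-\bar\zeta_l}2\Big),\qquad\zeta_l=x_1+\frac1l+\frac{ic''}{l^2}.
\]
The distance from $\zeta_l$ to $\R\cup\Omega(x_1,c',1)$ is at least $c\,l^{-2}$. So $\phi$ is real and smooth on $\R$, and every derivative of $\phi$ is bounded in $\Omega(x_1,c',1)$. Away from $x_1+2\pi\Z$ it is meromorphic, with no real poles and with a pole at each $\zeta_l$.

Put $f_0=f^s+(0,\delta\phi)$. The turnover points do not change. For small $\delta>0$ this is an interface with $\nu>0$ at both turnover points, and its constant satisfies
\[
c_*(x_1)<c'<c''<(1+\ep)c_*(x_1).
\]
Theorem \ref{thm:exist} gives a solution in $C^1([-T,T];C^m)$ for every $m$. For small $|t|$ it has exactly two turnover points, at which $f_1''\neq0$ and $\kappa=-\nu/\pa_\al\sigma\ne0$. Finally, the right half of $\Omega(x_1,(1+\ep)c_*(x_1),r)$ is connected and contains the pole $\zeta_l$ for large $l$. Hence $f_0$ has no holomorphic extension to it.
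\end{proof}

\section{Uniqueness}\label{sec:unique}

We prove Theorem \ref{thm:unique} with $t_0=0$, and write $f_0$ for the common datum. We use Section \ref{sec:char} with $k=5$.

\subsection{A region of analyticity bounded by characteristics}

We first consider $f$ alone. Let $\mathcal Z\subset\T$ be the set of turnover points of $f_0$ with $\nu>0$. It is compact, since $\nu\neq0$ at all turnover points.

By \eqref{sigmadot} and \eqref{atau} there are $\delta,c>0$ such that, if $\dist(x,\mathcal Z)$, $|\tau|$ and $|t|$ are at most $\delta$, then
\[
\frac d{ds}\sigma\ge c\ \text{ on the arc }(x,\tau,t),\qquad\pa_\tau\big[\sigma(a(x,\tau,t),\tau)\big]\ge c .
\]
For $(x,t)$ in a neighborhood $O$ of $\mathcal Z\times\{0\}$, the function $\tau\mapsto\sigma(a,\tau)$ therefore has a unique zero $\tau_*(x,t)$ in $(-\delta,\delta)$. This zero is $C^1$ in $(x,t)$, and $t-\tau_*$ has the sign of $\sigma(x,t)$. Lemma \ref{lem:ext} applies with this $\tau_*$ on both sets $O\cap\{\pm\sigma>0\}$.

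The height $h=Y(x,\tau_*,t)\ge0$ is $C^1$ on $O$ and vanishes exactly where $\sigma$ does. By \eqref{higher}, the functions $\pa_\zeta^jF$ with $j\le4$ are continuous on $\{0\le y\le h\}$ and equal $\pa_\al^jf$ for $y=0$. This includes the points where $h=0$, because $\tau_*=t$ there.

Call the part $y=h$ of the graph of $F$ the \emph{rim}. By definition it consists of the points over $O$ of those characteristics that start from a turnover point at a time in $(-\delta,\delta)$. So a characteristic that meets the rim stays on it as long as $(x,t)\in O$.

At every point of $(\T\setminus\mathcal Z)\times\{0\}$ we have $\sigma\ne0$ or $\nu<0$. By Sections \ref{sec:cusp} and \ref{sec:neg}, the hypothesis of Lemma \ref{lem:inv}(ii) holds at such a point. Take a finite union $\mathcal N$ of closed intervals, with $\mathcal N\times\{0\}\subset O$, which contains $\mathcal Z$ in its interior and contains no other turnover point of $f_0$. (If $\mathcal Z$ is empty, so is $\mathcal N$.) For small $\eta_0$ and $T$, we have $h>\eta_0$ near $\pa\mathcal N\times[-T,T]$. Put
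\[
H^f=\min(h,\eta_0)\ \text{ for }x\in\mathcal N,\qquad H^f=\eta_0\ \text{ for }x\notin\mathcal N .
\]
This function is Lipschitz. The local extensions of $f$ agree on overlaps. By compactness, after decreasing $\eta_0$ and $T$, they give one extension $F$ on $\{|t|\le T,\ 0\le y\le H^f\}$. It has four continuous $\zeta$-derivatives there, its graph lies in the wedge, and it solves \eqref{PDE} for $0<y<H^f$.

Define $H^g$ in the same way. At $t=0$ the two extensions of $f_0$ agree where both are defined. Lemma \ref{lem:whitney} with $m=3$ gives a map $F_0\in C^4(\C)$ which extends both, with $\db F_0$ vanishing to third order on $\{|y|\le\max(H^f,H^g)(x,0)\}$. With $F_0$ fixed, we take $\eta\le\eta_0$ small and then $T\ll\eta$. Set
\[
h^f=\min(H^f(\cdot,0),\eta/4),\qquad h^g=\min(H^g(\cdot,0),\eta/4).
\]

\begin{lemma}\label{lem:above}
For $|t|\le T$, the solution $f$ satisfies the hypotheses of Lemma \ref{lem:fourier} with $h_0=h^f$, and $y(\omega,t)\ge\frac12(v-h^f(u))$ on $\Sigma$. The same holds for $g$ with $h_0=h^g$.
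\end{lemma}

\begin{proof}
Let $q^b$ be the characteristic starting over $u+ih^f(u)$. It satisfies $y^b<\eta/2$. If it starts on the rim, it stays there. Otherwise it starts at height $\eta/4<H^f(u,0)$, so $y^b>\eta/8$ throughout. By Lemma \ref{lem:inv}(i) it can then leave the graph of $F$ only through the rim, and on the rim it would stay. In all cases $q^b$ remains on the graph of $F$ over $\{0\le y\le H^f\}$. Hence $q^b$ lies in the wedge, and $\cC_t$ is attached to $f$.

Now let $\omega=u+iv\in\Sigma$ and $l=v-h^f(u)$. Since $\pa_vF_0=if_0'(u)+O(\eta)$, estimate \eqref{DPhi} gives
\[
q(\omega,t)-q^b(t)=il\,(1,f_0'(u))+O((\eta+T)l).
\]
As $f'(x,t)=f_0'(u)+O(T)$, it follows that
\[
|x-x^b|+|y-y^b-l|+|E-E^b|\le C(\eta+T)\,l .
\]
For small $\eta$ and $T$ we get $y^b+l/2\le y\le c_0$ and $|E|\le c_0y^b+c_0l/2\le c_0y$.
\end{proof}

\subsection{The estimate for the difference}

Superscripts $f$ and $g$ indicate the solution to which a quantity belongs. Put
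\[
r=r(\omega)=v-\max(h^f,h^g)(u),\qquad d(t)=\|f(\cdot,t)-g(\cdot,t)\|_{L^\infty},\qquad A(t)=\Big|\int_0^td(s)\,ds\Big| .
\]
For $0\le v\le\eta$ we have
\begin{equation}\label{flat}
|\db F_0|+|\chi'|\le C\max(r,0)^3 .
\end{equation}
So the integrals in Lemma \ref{lem:fourier} for $f$ and for $g$ both reduce to the set where $r>0$. On this set $y^f,y^g\ge r/2$ by Lemma \ref{lem:above}.

\begin{lemma}\label{lem:diff}
If $r>0$ and $p=p^f(\omega,t)$, then $|D^j(W^f-W^g)(p,t)|\le C\,d(t)\,r^{-j-1}$ for $j=0,1$.
\end{lemma}

\begin{proof}
Fix a small $c'>0$. If $d\ge c'r$, the bound follows from Lemma \ref{lem:UV}(i). Let $d<c'r$, and put $f^\theta=f+\theta(g-f)$ for $0\le\theta\le1$. By \eqref{dist},
\[
\dist\big(z_\pm(p-f^\theta(\beta,t)),2\pi\Z\big)\ge c\,(r+|x-\beta|)\qquad\text{for }|x-\beta|\le\pi .
\]
The curves $z_\pm(f^\theta)$ never pass through $z_\pm(p)$, so $p\in\cD_t^g$. Thus \eqref{UV} holds at $p$ for both solutions. By \eqref{split}, $|D^lK(p-f^\theta(\beta,t))|\le C(r+|x-\beta|)^{-l-1}$ for $l\le2$.

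We apply the mean value theorem to $K(p-f)-K(p-g)$. In the remaining term $\int K(p-g)(f-g)'\,d\beta$ of $V^f-V^g$ we integrate by parts. After $j$ derivatives in $p$, every term is bounded by
\[
Cd\int_{|x-\beta|\le\pi}(r+|x-\beta|)^{-j-2}\,d\beta\le C\,d\,r^{-j-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
The characteristics $q^f$ and $q^g$ have the same initial values, and $W^f,W^g$ are bounded in $C^2$. Apply Lemma \ref{lem:diff} and Gronwall's inequality, first to the characteristic system and then to the variational equation $\dot M=DW\,M$. This gives
\[
|q^f-q^g|\le CA(t)\,r^{-1},\qquad|M^f-M^g|\le CA(t)\,r^{-2}.
\]
By Lemma \ref{lem:fourier} and \eqref{flat}, $|\cJ^f|\le Cr^3$ and $|\cJ^f-\cJ^g|\le CA(t)\,r$. For $n\ge0$ we also have
\[
|e^{in\zeta^g}|\le e^{-nr/2},\qquad|e^{in\zeta^f}-e^{in\zeta^g}|\le Cn\,e^{-nr/2}A(t)\,r^{-1}.
\]
Therefore
\[
|\hat f(n,t)-\hat g(n,t)|\le CA(t)\int_0^\eta(r+nr^2)e^{-nr/2}\,dr\le\frac{CA(t)}{(1+n)^2}.
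\]
Summing the Fourier series gives $d(t)\le CA(t)$. By Gronwall's inequality $d=0$ for $|t|\le T$.

For the last assertion, the set of times at which $f=g$ is closed in $I$, and we have just shown that it is open.
\end{proof}

\section{Appendix}

\subsection{The Cauchy integrals}

\begin{proof}[Proof of Lemma \ref{lem:UV}]
Let $z(\al)$ be one of the curves $z_\pm(f(\al,t))$. It runs from left to right, so $iz'$ points into the region above it. For $Z$ in that region and periodic $\phi$, put
\[
\mathcal K[\phi](Z)=\int_{-\pi}^{\pi}\tfrac12\cot\tfrac{Z-z(\beta)}2\,\phi(\beta)z'(\beta)\,d\beta .
\]
By \eqref{split}, $W$ is the sum over the two signs of $\mathcal K[\phi](z_\pm(p))$, with $\phi=-\varrho\,(1,f')/z'\in C^{k-1,\gamma}$. We use the Plemelj--Privalov theorem \cite[Chapter 2]{Musk}. It states that if $\phi\in C^{0,\gamma}$, then $\mathcal K[\phi]$ is $C^{0,\gamma}$ up to the curve, with norm at most $C\|\phi\|_{C^{0,\gamma}}$, and its boundary value is the principal value minus $i\pi\phi$.

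(i) Integration by parts gives $\pa_Z\mathcal K[\phi]=\mathcal K[\phi'/z']$. So $\mathcal K[\phi]$ is $C^{k-1,\gamma}$ up to the curve. The map $(x,y)\mapsto z(x)+iyz'(x)$ is a $C^{k-1,\gamma}$ diffeomorphism of a strip $|y|<c$ onto a neighborhood of the curve. In these coordinates we extend $\mathcal K[\phi]$ to $y<0$ by a higher-order reflection and a cutoff, using the same formula for all $t$. The result is bounded in $C^{k-1,\gamma}$ and is continuous in $t$ at each point off the curve. By the Arzel\`a--Ascoli theorem its derivatives of order at most $k-1$ are jointly continuous.

(ii) We have $1/z_+(f')+1/z_-(f')=2f_1'/|f'|^2$. The boundary values are therefore
\[
U=b+2\pi i\sigma,\qquad V=-\varrho\;p.v.\!\int_{-\pi}^\pi K(f(\al)-f(\beta))f'(\beta)\,d\beta+2\pi i\sigma f' .
\]
The terms containing $\sigma$ cancel in $V-Uf'$.

(iii) We have $z_\pm(p)=z(x)+iyz'(x)+z_\pm(E)$. Hence
\[
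|z_\pm(p)-z(\beta)|\ge|z'(x)|\,|x-\beta+iy|-C|x-\beta|^2-2c_0y .
\]
For small $c_0$ this gives \eqref{dist} when $|x-\beta|$ is small, and the arc-chord condition gives it otherwise. The same estimate holds with $(y,E)$ replaced by $(sy,sE)$, $0<s\le1$. So the segment from $z(x)$ to $z_\pm(p)$ leaves the curve on its upper side and does not meet it again. Thus $p\in\cD_t$.
\end{proof}

\subsection{Unique continuation}

The next lemma is a form of Carleman's similarity principle.

\begin{lemma}\label{lem:uc}
Let $w$ be a Lipschitz $\C^2$-valued function near $0\in\C$ with $|\db w-\mu\,\pa w|\le C|w|$ a.e., where $\mu$ is a measurable scalar function and $|\mu|\le1/2$. If $w=0$ for $y<0$, then $w=0$ near $0$.
\end{lemma}

\begin{proof}
Write $\db w-\mu\,\pa w=Nw$ with a bounded measurable matrix $N$. Let $\cT_0$ be the planar Cauchy transform and $\mathcal S=\pa\cT_0$ the Beurling transform. Fix $s>2$ with $\|\mathcal S\|_{L^s\to L^s}<2$. For $\phi$ supported in the disc $B_r$ we have $\|\cT_0\phi\|_{L^\infty}\le Cr^{1-2/s}\|\phi\|_{L^s}$. See \cite[Chapter 4]{AIM} for these facts.

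For small $r$, a Neumann series solves the matrix equation
\[
\phi-\mu\,\mathcal S\phi+(\cT_0\phi)N=-N\qquad\text{in }L^s(B_r),
\]
with $\|\phi\|_{L^s}\le Cr^{2/s}$. The matrix $G=\mathrm{Id}+\cT_0\phi=\mathrm{Id}+O(r)$ is invertible and satisfies $\db G-\mu\,\pa G=-GN$. So each component of $Gw$ is a $W^{1,s}$ solution of the Beltrami equation with coefficient $\mu$ in $B_r$. By the Stoilow factorization theorem \cite[Section 5.5]{AIM}, it is a holomorphic function composed with a homeomorphism. It vanishes on a half-disc, and hence on $B_r$.
\end{proof}

\subsection{Almost holomorphic extensions}

\begin{lemma}\label{lem:whitney}
Let $1\le m\le\infty$, let $f_0$ be a $C^{m+1}$ interface, and let $h\ge0$ be periodic and Lipschitz. Put $R=\{|y|\le h(x)\}$. Suppose that $f_0$ has a holomorphic extension $F$ to $\{|y|<h\}$, and that for $j\le m+1$ the derivative $F^{(j)}$ extends continuously to $R$, with values $f_0^{(j)}$ on $\R$. Then there is $F_0\in C^{m+1}(\C)$ with $F_0=F$ on $R$, such that $\db F_0$ and its derivatives of order at most $m$ vanish on $R$. Moreover $F_0-\zeta e_1$ is periodic and $F_0(\bar\zeta)=\overline{F_0(\zeta)}$.
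\end{lemma}

\begin{proof}
Truncating $y$ at $\pm h(x)$ is a Lipschitz retraction of $\C$ onto $R$. Applied to a segment, it joins any $\zeta_1,\zeta_2\in R$ by a path in $R$ of length at most $C|\zeta_1-\zeta_2|$. For $j\le m$, the identity
\[
F^{(j)}(\zeta_2)-F^{(j)}(\zeta_1)=\int_{\zeta_1}^{\zeta_2}F^{(j+1)}\,d\zeta
\]
holds along vertical segments and along $\R$. By Cauchy's theorem it also holds along this path. Iterating it gives Taylor's formula for $F^{(j)}$ up to any finite order $l\le m+1-j$, with remainder $o(|\zeta_1-\zeta_2|^l)$ locally uniformly.

These are the compatibility conditions of Whitney's extension theorem \cite{Whitney}. That theorem gives a $C^{m+1}$ function whose Taylor polynomials at the points of $R$ are those of $F$. They are polynomials in $\zeta$ alone, which proves the claim about $\db F_0$. A periodic partition of unity and averaging with $\overline{F_0(\bar\zeta)}$ give the two symmetries without changing these Taylor polynomials.
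\end{proof}

\end{document}
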